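\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,esint}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\bf Remark}}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf A}
\newcommand{\ab}{\mathbf a}
\newcommand{\M}{\mathsf M}
\newcommand{\I}{\mathbf I}
\newcommand{\Pp}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\osc}{\operatorname*{osc}}

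\begin{document}

\title{Gradient bounds for quasi-linear parabolic equations\\ via Riesz potentials of the coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For divergence type parabolic equations with $p$-growth, $p>\frac{2N}{N+1}$, we prove that all weak solutions are locally Lipschitz in space when the first order Riesz potentials of the structure coefficients are small on small balls. This replaces the quadratic potential in a theorem of Liskevich, Skrypnik and Sobol by the linear one, and removes their conditions on Wolff potentials. The coefficients need not be integrable to any power greater than one. Two examples show that smallness cannot be weakened to boundedness and that, when a time dependent datum is present, the threshold for $p$ cannot be lowered.
\end{abstract}

\section{Introduction and main results}

This paper is concerned with local bounds for the spatial gradient of solutions to
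\begin{equation}\label{eq}
u_t-\dv \A(x,t,u,\n u)=b(x,t,u,\n u)\quad\text{in }\Om_T=\Om\times(0,T),
\end{equation}
where $\Om\subset\R^N$ is open, $N\ge2$, and $\A$, $b$ are Carath\'eodory functions. Except in Theorem~\ref{sharp}(ii), we assume that $p>\frac{2N}{N+1}$.

The structure conditions involve positive constants $c_0,c_1,\ell$ and a function $0\le F\in L^1_{loc}(\Om)$. For all $z\in\R^N$ we require
\begin{equation}\label{A1}
|\A(x,t,u,z)|\le c_1(|z|+\ell)^{p-1}.
\end{equation}
Ellipticity and regularity are imposed \emph{only for $|z|>\ell$}. There $\A$ is locally Lipschitz in $(u,z)$, and
\begin{gather}
\langle(\partial_z\A)\zeta,\zeta\rangle\ge c_0|z|^{p-2}|\zeta|^2\quad(\zeta\in\R^N),\qquad |\partial_z\A|\le c_1|z|^{p-2},\label{A2}\\
|\partial_u\A|\le F(x)|z|^{p-2},\qquad |\partial_x(\A-\A_0)|\le F(x)|z|^{p-1}.\label{A3}
\end{gather}
The last condition includes that $\A-\A_0$ is in $W^{1,1}_{loc}$ as a function of $x$. The Carath\'eodory field $\A_0=\A_0(x,t,z)$, which may be zero, allows for a Dini continuous part:
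\[
|\A_0(x,t,z)-\A_0(y,t,z)|\le\omega(|x-y|)|z|^{p-1},\qquad \omega\text{ nondecreasing},\quad \int_0^1\omega(\rho)\frac{d\rho}\rho<\infty .
\]
For the right hand side we assume, with some $0\le f_0\in L^1_{loc}(\Om_T)$,
\begin{equation}\label{B}
|b(x,t,u,z)|\le F(x)\big(|z|+\ell|u|+\ell\big)^{p-1}+f_0(x,t).
\end{equation}

By a weak solution we mean a function $u\in C((0,T);L^2_{loc}(\Om))\cap L^p_{loc}((0,T);W^{1,p}_{loc}(\Om))$ such that $b(x,t,u,\n u)\in L^1_{loc}(\Om_T)$ and \eqref{eq} holds in distributions. We do not assume that $u$ is bounded.

Our hypotheses are expressed through Riesz potentials. For a ball $B$ put
\[
\I^F(x,R)=\int_{B_R(x)}\frac{F(y)\,dy}{|x-y|^{N-1}},\qquad [F]_B=\sup_{x\in\R^N}\int_B\frac{F(y)\,dy}{|x-y|^{N-1}} .
\]
With $Q^\la_\rho(x,t)=B_\rho(x)\times(t-\la^{2-p}\rho^2,t)$, the intrinsic caloric potential of \cite{KM1} is
\[
\Pp^f_\la(x,t;R)=\int_0^R\frac{d\rho}{\rho^{N+2}}\iint_{Q^\la_\rho(x,t)}|f| .
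\]
For time independent $F$ one has $\Pp^F_\la(x,t;R)\le\la^{2-p}\I^F(x,R)$.

Our starting point is the work of Liskevich, Skrypnik and Sobol \cite{LSS}. They take $p\ge2$ and fields which are differentiable in $x,u,z$ and satisfy, among other conditions, for all $z$,
\begin{equation}\label{LSS}
\begin{gathered}
|\A|\le c_1(|z|^{p-1}+1),\quad \langle(\partial_z\A)\zeta,\zeta\rangle\ge c_0|z|^{p-2}|\zeta|^2,\quad|\partial_z\A|\le c_1(|z|^{p-2}+1),\\
|\partial_u\A|\le g_1|z|^{p-2}+f_1,\quad|\partial_x\A|\le g_2|z|^{p-1}+f_2,\quad |b|\le g|z|^{p-1}+f(|u|^{p-1}+1),
\end{gathered}
\end{equation}
with six coefficients depending on $x$. Their Theorem~1.3 gives $\n u\in L^\infty_{loc}$ if the quadratic potential
\begin{equation}\label{quad}
\int_0^R\Big(\frac1{r^{N-2}}\int_{B_r(x)}F^2dy\Big)^{1/2}\frac{dr}r
\end{equation}
is uniformly small for each of these coefficients in the role of $F$. They also require the Wolff potentials of $g^p$ and $g_1^p$ to be small, and they work under a standing hypothesis which makes $u$ locally bounded. By the Schwarz inequality, \eqref{quad} controls $\I^F(x,R/2)$.

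When the right hand side is a prescribed datum, the linear potential is now known to suffice. This is due to Duzaar and Mingione \cite{DM1} for $p=2$, to Kuusi and Mingione \cite{KM1,KM2} for $p>2-\frac1{N+1}$, and to Dong and Zhu \cite{DZ} for $p>\frac{2N}{N+1}$. In those papers $\A$ is independent of $u$ and Dini continuous in $x$. For Sobolev coefficients, and for lower order terms of growth $|\n u|^{p-1}$, the Lipschitz criteria known to us rest on quadratic potentials or on Lorentz spaces; besides \cite{LSS}, see \cite{DM2,DFM} for elliptic problems. On the other hand, for the Laplacian with a drift the natural hypothesis is the Kato condition with kernel $|x|^{1-N}$, see \cite{CZ}. We show that this linear condition is enough for all the coefficients of \eqref{eq}.

To see the gain on a model, consider $u_t-\Delta_pu=g(x)|\n u|^{p-1}$ in $B_{1/2}\times(0,T)$ with
$g(x)=|x_1|^{-1}(\log\frac1{|x_1|})^{-3}$. Then $\sup_x\I^g(x,R)\to0$ as $R\to0$, so every weak solution is locally Lipschitz in space. Yet $g\notin L^s_{loc}$ for any $s>1$, and both \eqref{quad} and the Wolff potential of $g^p$ are infinite. In the same way $\A=a(x)|z|^{p-2}z$ is admitted when $a$ is bounded between positive constants and $\I^{|\n a|}$ is small. Such an $a$ can be discontinuous.

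\medskip
The proof proceeds as follows. We compare $u$ with a solution $v$ of a uniformly parabolic equation whose right hand side is $G\sign(u-v)$. The weight $G$ has a small potential, so $v$ is Lipschitz. It also dominates $b$ on average at every scale around a given point, so $u-v$ vanishes there to order higher than one. This gives a pointwise gradient estimate without any comparison between $\n u$ and $\n v$. We then integrate this estimate in time, with no loss at the $L^1$ endpoint. The resulting inequality shows that the part of $b$ carried by large gradients is at most half of the part carried by still larger gradients, and hence is zero.

Several ingredients are borrowed. Comparison with an auxiliary problem built from $u$ goes back to Tolksdorf \cite{To} and is central in \cite{LSS}. Replacing a datum by a controlled one through an obstacle problem is the idea of partial balayage; see \cite[Section~3.1]{CCLZ} for a recent use in weak type estimates. We also use Stampacchia's duality \cite{St}, the excess iteration of \cite{DM1}, test functions as in \cite{BG,KiMa}, and the energy method for dead cores \cite{ADS}. The alternative in Proposition~\ref{deg} is modelled on \cite[Chapter~IX]{DiB} and \cite{CF}.

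\medskip
We call $N,p,c_0,c_1$ the \emph{data}, and set $m=\min\{2,p\}$, $q=\max\{2,p\}$. Lebesgue points are taken with respect to the cylinders $Q^1_\rho$; using $Q^\la_\rho$ gives the same notion. The first theorem is the pointwise estimate.

\begin{theorem}\label{point}
Let \eqref{A1}--\eqref{A3} hold, and let $u$ be a weak solution of \eqref{eq} with an arbitrary right hand side $b\in L^1_{loc}(\Om_T)$. There are $\eps_0,C_0>0$, depending only on the data, with the following property. Let $(x_0,t_0)$ be a Lebesgue point of $u$ and $\n u$, let $Q^\la_{2r}(x_0,t_0)\Subset\Om_T$ and $c\in\R$. If
\begin{equation}\label{hyp}
\frac\ell\la+[F]_{B_{2r}(x_0)}+\int_0^{4r}\omega\,\frac{d\rho}\rho+\frac1\la\Pp^b_\la(x_0,t_0;2r)+\frac1{\la r}\Big(\fint_{Q^\la_r(x_0,t_0)}|u-c|^q\Big)^{1/q}\le\eps_0,
\end{equation}
then $|\n u(x_0,t_0)|+r^{-1}|u(x_0,t_0)-c|\le C_0\la$.
\end{theorem}

Our main result is the following.

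\begin{theorem}\label{main}
Let \eqref{A1}--\eqref{B} hold. There is $\nu>0$, depending only on the data, with the following property. Suppose that
\begin{equation}\label{small}
\lim_{R\to0}\sup_{x\in\Om'}\I^F(x,R)<\nu\quad\text{for every }\Om'\Subset\Om,
\end{equation}
and that on every compact subset of $\Om_T$ the function $\Pp_1^{f_0}(\cdot\,;R)$ is bounded for some $R>0$. Then every weak solution of \eqref{eq} satisfies $u,\n u\in L^\infty_{loc}(\Om_T)$.
\end{theorem}

Since $\nu$ does not depend on $\ell$, coefficients of lower order in $z$ need not be small. In this way the theorem contains \cite[Theorem~1.3]{LSS}.

\begin{corollary}\label{cor}
Let $p\ge2$ and let \eqref{LSS} hold. Suppose that $\I^{f+f_1+f_2}(\cdot,R)$ is locally bounded for small $R$, and that \eqref{small} holds for $g+g_1+g_2$ (for $g+g_1+g_2+f_1$ if $p=2$), with $\nu$ depending only on the data. Then all weak solutions of \eqref{eq} are locally bounded and locally Lipschitz in $x$.
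\end{corollary}
\begin{proof}
For any $\ell\ge1$, conditions \eqref{A1}--\eqref{B} hold with $2c_1$ in place of $c_1$, with $\A_0=0$, $f_0=0$, and with
\[
F=g+g_1+g_2+\ell^{2-p}f_1+\ell^{1-p}(f+f_2).
\]
On a given $\Om'\Subset\Om$ take $\ell$ large and apply Theorem~\ref{main}.
\end{proof}

It is natural to ask whether a bounded potential is enough in \eqref{small}, and whether $p$ can be taken smaller. Both answers are negative.

\begin{theorem}\label{sharp}
{\rm(i)} Let $N\ge3$. There are $F\ge0$ with $\sup_x\I^F(x,\infty)<\infty$ and a continuous $u\in W^{1,2}_{loc}(\R^N)$ such that $\Delta u=F|\n u|\in L^1(\R^N)$ and $\n u$ is unbounded in every neighbourhood of the origin.

{\rm(ii)} Let $1<p<\frac{2N}{N+1}$. There are $f\in L^1(\R^{N+1})$ with $\sup\Pp^f_1(\cdot\,;\infty)<\infty$ and a continuous weak solution of $u_t-\Delta_pu=f$ whose gradient is unbounded in every neighbourhood of the origin.
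\end{theorem}

\begin{remark}
The Riesz potential cannot be replaced by a weaker quantity, even for the Poisson equation. Let $0\le f\in L^1$ have compact support, and suppose that the Newtonian potential of $hf$ is Lipschitz for every $h\in L^\infty$. By the closed graph theorem its gradient is bounded by $C\|h\|_\infty$. Mollifying the kernel, choosing $h$ to be its sign and using Fatou's lemma, we get $\int|x_i-y_i||x-y|^{-N}f(y)dy\le C$ for all $x$ and $i$. So $\I^f$ is bounded.
\end{remark}

\begin{remark}
The choice $F=0$, $\A_0=\A$ in Theorem~\ref{main} recovers, for integrable data, the Lipschitz criteria of \cite{KM1,KM2,DZ}. The proofs below do not rely on those papers. We do not treat the endpoint $p=\frac{2N}{N+1}$, nor bounded solutions with $f_0=0$ below it. The necessity of smallness is proved only for $p=2$ and $N\ge3$.
\end{remark}

\subsection{Auxiliary facts}

We write $Q_r=Q^1_r(0,0)$. Suprema and infima of functions are essential ones. The letters $c$, $C$ in inequalities denote positive constants depending on the data and on the parameters indicated.

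We need the De Giorgi--Nash--Moser theory for
$v_t-\dv(\M\n v)=\dv Y+Y_0$, where the matrix $\M(x,t)$ is measurable, bounded and uniformly elliptic; see \cite[Chapter~III]{LSU} and \cite{Tr}. The constants $C$ and $\alpha\in(0,1)$ depend on $N$ and on the ellipticity bounds.
\begin{itemize}
\item[(L1)] If $Y=0$ and $Y_0=0$ in $Q_1$, then $\osc_{Q_\sigma}v\le C\sigma^\alpha\|v-c\|_{L^1(Q_{3/4})}$ for $\sigma\le\frac12$ and $c\in\R$.
\item[(L2)] If $|Y|\le1$, $Y_0=0$ and $v=0$ on the parabolic boundary of $Q_1$, then $\|v\|_{C^{\alpha,\alpha/2}(\overline{Q_1})}\le C$.
\item[(L3)] Subsolutions satisfy $\sup_{Q_{1/2}}v\le C(\|v_+\|_{L^2(Q_{3/4})}+\|Y\|_\infty+\|Y_0\|_\infty)$.
\item[(L4)] If $v\ge0$ is a supersolution in $Q_r$ and $\sigma<\frac14$, then the mean of $v$ over $B_{r/2}\times(-r^2/4,-4\sigma^2r^2)$ is at most $C(\sigma)(\inf_{Q_{\sigma r}}v+r\|Y\|_\infty+r^2\|Y_0\|_\infty)$.
\end{itemize}

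The first two lemmas extract what we need from the structure conditions.

\begin{lemma}\label{alg}
For all $z,\zeta\in\R^N$ one can write $\A(x,t,u,z)-\A(x,t,u,\zeta)=X+R$, where
\[
\langle X,z-\zeta\rangle\ge c(|z|+|\zeta|)^{p-2}|z-\zeta|^2,\qquad|X|\le C(|z|+|\zeta|)^{p-2}|z-\zeta|,\qquad|R|\le C\ell^{p-1}.
\]
If $|\zeta|\ge C\ell$, one can take $R=0$.
\end{lemma}
\begin{proof}
Integrate $\partial_z\A$ along the segment from $\zeta$ to $z$. On the part lying in $\overline{B_\ell}$, replace the increment of $\A$ by that of $|z|^{p-2}z$. By \eqref{A1} this produces an error $|R|\le C\ell^{p-1}$. The bounds for $X$ follow from \eqref{A2} and $\int_0^1|\zeta+s(z-\zeta)|^{p-2}ds\asymp(|z|+|\zeta|)^{p-2}$.

Let $|\zeta|\ge C\ell$. If the segment misses $\overline{B_\ell}$, then $R=0$. Otherwise $|z-\zeta|\ge|\zeta|/2$, so $(|z|+|\zeta|)^{p-2}|z-\zeta|\ge c|\zeta|^{p-1}$. For $C$ large, $R$ can then be included in $X$.
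\end{proof}

\begin{lemma}\label{osc}
Let $B\Subset\Om$ be a ball of radius $\rho$, let $s$ be a function on $B$ with $|\n s|\le L$, and let $|z|>\ell$. Then $\varphi(x)=\A(x,t,s(x),z)$ satisfies, for a.e.\ $x\in B$,
\[
\Big|\varphi(x)-\fint_B\varphi\Big|\le C\big(|z|^{p-1}+L|z|^{p-2}\big)\,\omega_B(x),\qquad \omega_B(x):=\omega(2\rho)+\int_B\frac{F(y)\,dy}{|x-y|^{N-1}} .
\]
\end{lemma}
\begin{proof}
Mollify $\A-\A_0$ in $x$, substitute $u=s(x)$, and pass to the limit. By \eqref{A3}, the function $\varphi_1=\varphi-\A_0(\cdot,t,z)$ belongs to $W^{1,1}(B)$ and $|\n\varphi_1|\le CF(|z|^{p-1}+L|z|^{p-2})$. Now use the inequality $|\varphi_1(x)-\fint_B\varphi_1|\le C\int_B|\n\varphi_1(y)||x-y|^{1-N}dy$ from \cite[Lemma~7.16]{GT}.
\end{proof}

We call a Carath\'eodory field $\ab(x,t,z)$ on $Q_1\times\R^N$ \emph{$\Lambda$-regular} if $\ab(\cdot,\cdot,0)$ is bounded and
\[
\langle\ab(z)-\ab(\zeta),z-\zeta\rangle\ge\Lambda^{-1}|z-\zeta|^2,\qquad|\ab(z)-\ab(\zeta)|\le\Lambda|z-\zeta| .
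\]
In that case $\ab(z)-\ab(\zeta)=\M(z-\zeta)$ for a measurable matrix $\M$ whose ellipticity bounds depend only on $\Lambda$. The next lemma provides our comparison functions.

\begin{lemma}\label{aux}
Let $\ab$ be $\Lambda$-regular, $0<G\in L^2(Q_1)$ and $y\in L^1(Q_1)$. There is a unique $v\in C([-1,0];L^2(B_1))\cap L^2(-1,0;W^{1,2}_0(B_1))$ with $v(\cdot,-1)=0$ such that, for some measurable $\varsigma$,
\begin{equation}\label{slide}
v_t-\dv\ab(x,t,\n v)=G\varsigma,\qquad|\varsigma|\le1,\qquad\varsigma=\sign(y-v)\ \text{ where }v\ne y.
\end{equation}
Moreover $\varsigma v\le2|y|-|v|$. If $v'$ corresponds to another $\Lambda$-regular field $\ab'$, then $\|\n(v-v')\|_2\le\Lambda\|\ab(\n v)-\ab'(\n v)\|_2$.
\end{lemma}
\begin{proof}
Put $\varsigma_\eps(s)=s/\max\{\eps,|s|\}$. The problem with right hand side $G\varsigma_\eps(y-v)$ has a solution $v_\eps$ by the theory of monotone operators \cite[Chapter~2]{Li}. Since
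$(\varsigma_\eps(s)-\varsigma_{\eps'}(s'))(s-s')\ge-\eps-\eps'$, the family $v_\eps$ is Cauchy in the energy norm as $\eps\to0$. Its limit solves \eqref{slide}, with $\varsigma$ a weak limit of $\varsigma_\eps(y-v_\eps)$. Uniqueness and the last assertion follow by testing with $v-v'$, because $\sign$ is monotone. Finally, $\varsigma v=\varsigma y-|y-v|\le2|y|-|v|$.
\end{proof}

\section{Proof of Theorem~\ref{point}}

\paragraph{Normalisation.}
Replace $u$ by $(\la r)^{-1}\big(u(x_0+rx,t_0+\la^{2-p}r^2t)-c\big)$. The new function solves an equation of the same type in $Q_2$, with the same $c_0,c_1$. The quantities $\ell$, $F$, $\omega$, $b$ become $\delta=\ell/\la$, $rF(x_0+r\,\cdot)$, $\omega(r\,\cdot)$ and the rescaled $r\la^{1-p}b$. The first four terms of \eqref{hyp} add up to
\[
\dd:=\delta+[F]_{B_2}+\int_0^4\omega\,\frac{d\rho}\rho+\Pp_1^b(0,0;2).
\]
We must bound $u$ and $\n u$ at the Lebesgue point $0=(0,0)$. Further rescalings $u\mapsto\rho^{-1}(u(\rho x,\rho^2t)-c)$ with $\rho\le1$ do not increase $\dd$. Note that $\omega_B\le C\dd$ for every ball $B\subset B_1$.

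Fix an exponent $\gamma$ with
\begin{equation}\label{gamma}
1<\gamma<\min\Big\{\frac m2\Big(1+\frac1N\Big),\ \frac p{p-1}\Big\}.
\end{equation}
This is possible because $p>\frac{2N}{N+1}$, and it implies $\gamma<m$. For $0<k\le1$ put
\[
\Psi_k(s)=s^\gamma+\kappa s^{\gamma(p-1)},\qquad\text{where }\kappa=k^{p-2}\text{ if }p>2,\quad\kappa=0\text{ if }p\le2 .
\]
Let $\Psi=\Psi_1$, so that $\Psi(s)\le C(s+s^q)$. We measure the distance from affine functions by
\[
\E(\rho,c,\xi)=\fint_{Q_\rho}\Psi\Big(\frac{|u-c-\xi\cdot x|}\rho\Big).
\]

\paragraph{Uniformly parabolic equations.}
In the next lemma $F$ enters only through its $L^1$ norms. This is achieved by duality.

\begin{lemma}\label{unif}
Let $\ab$ be $\Lambda$-regular and suppose that, for every ball $B\subset B_1$,
\begin{equation}\label{aosc}
\Big|\ab(x,t,z)-\fint_B\ab(y,t,z)dy\Big|\le\Lambda\,\omega_B(x)\quad\text{for a.e.\ $(x,t)\in B\times(-1,0)$ and all }z.
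\end{equation}
If $v$ is an energy solution of $v_t-\dv\ab(x,t,\n v)=h\in L^2(Q_1)$, then
\[
\sup_{Q_{3/4}}|\n v|\le C(\Lambda)\Big(\|\n v\|_{L^1(Q_1)}+\sup_{Q_{3/4}}\Pp^h_1(\cdot\,;\tfrac14)+\dd\Big).
\]
\end{lemma}
\begin{proof}
Let $\bar\ab(t,z)$ be the mean of $\ab$ over $B_1$. Let $V$ solve $V_t=\dv\bar\ab(t,\n V)$ in $Q_1$, with $V=v$ on the parabolic boundary. Then $w=v-V$ satisfies
\[
w_t-\dv(\M\n w)=h+\dv Y,\qquad |Y|\le\Lambda\,\omega_{B_1}(x).
\]
Given a field $\Phi$ with $|\Phi|\le1$, solve the backward problem $-\psi_t-\dv(\M^T\n\psi)=-\dv\Phi$, with $\psi=0$ on the lateral boundary and at $t=0$. Then
\begin{equation}\label{dual}
\iint_{Q_1}\langle\Phi,\n w\rangle=\iint_{Q_1}\big(h\psi-\langle Y,\n\psi\rangle\big).
\end{equation}
By (L2), $\|\psi\|_{C^{\alpha,\alpha/2}}\le C$. Extend $\psi$ by zero for $|x|>1$. For $\rho\le2$ and an interval $J$ of length at most $\rho^2$, the Caccioppoli inequality gives
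$\iint_{B_\rho(y)\times J}|\n\psi|^2\le C\rho^{N+2\alpha}$. Here we subtract a value of $\psi$ if $B_{2\rho}(y)\subset B_1$, and use $|\psi|\le C\rho^\alpha$ otherwise. Applying the Schwarz inequality and summing over about $\rho^{-2}$ intervals, we obtain
\[
\iint_{B_\rho(y)\times(-1,0)}|\n\psi|\le C\rho^{N-1+\alpha},\qquad\text{hence}\qquad\sup_{y\in B_1}\iint_{Q_1}\frac{|\n\psi(x,t)|}{|x-y|^{N-1}}\,dx\,dt\le C .
\]
So \eqref{dual} and Fubini's theorem yield
$\|\n w\|_{L^1(Q_1)}\le C\big(\|h\|_{L^1(Q_1)}+\|F\|_{L^1(B_1)}+\omega(2)\big)$.

The spatial difference quotients of $V$ solve homogeneous linear equations, so (L1) applies to $\n V$. Fix a vertex $(x,t)\in Q_{3/4}$, and let $e(\rho)$ be the $L^1$ mean oscillation of $\n v$ over $Q^1_\rho(x,t)$. Rescaling the two estimates, we find for $\rho\le\frac18$
\[
e(\sigma\rho)\le C\sigma^\alpha e(\rho)+C\sigma^{-N-2}\Big(\rho^{-N-1}\iint_{Q^1_\rho(x,t)}|h|+\rho^{1-N}\int_{B_\rho(x)}F+\omega(2\rho)\Big).
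\]
Choose $\sigma$ with $C\sigma^\alpha\le\frac12$ and sum over $\rho=\sigma^j/8$. This bounds $\sum_je(\sigma^j/8)$ by the right hand side of the assertion. The same bound for $|\n v|$ at its Lebesgue points follows by telescoping the mean values.
\end{proof}

\paragraph{Absorption.}
The following lemma will be applied to the difference between $u$ and a solution of \eqref{slide}. It involves only the $L^1$ norm of the errors.

\begin{lemma}\label{abs}
Let $0<\rho'<\rho\le1$, $0<k\le1$ and $K>0$. Let $w\in C([-\rho^2,0];L^2(B_\rho))\cap L^p(-\rho^2,0;W^{1,p}(B_\rho))$ solve $w_t-\dv H=f$ in $Q_\rho$, with $H\in L^{p'}$ and $f\in L^1$. Suppose that there are $c_2\ge1$ and nonnegative functions $\Pi$ and $E\in L^1(Q_\rho)$ such that
\begin{itemize}
\item[\rm(a)] $f\sign w\le E-K$ where $w\ne0$;
\item[\rm(b)] $\langle H,\n w\rangle\ge c_2^{-1}\Pi|\n w|-E(1+|w|)$ and $|H|\le c_2(\Pi+|w|)+E$;
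\item[\rm(c)] $\Pi\le c_2(|\n w|^{m-1}+|\n w|+\kappa|\n w|^{p-1})$ everywhere, and $\Pi\ge c_2^{-1}(|\n w|^{m-1}+\kappa|\n w|^{p-1})$ where $|\n w|\ge1$.
\end{itemize}
Then $Y(r)=\iint_{Q_r}\Psi_k(|w|)$ satisfies
\[
Y(\rho')\le C(\rho-\rho')^{-C}\sum_{i=1}^2K^{-\vartheta_i}\Big(Y(\rho)+\iint_{Q_\rho}E\Big)^{1+(1-\vartheta_i)/N},
\]
where $\vartheta_1,\vartheta_2\in(0,1)$ and $C$ depend only on $N,p,\gamma,c_2$.
\end{lemma}
\begin{proof}
Write $s=|w|$ and $D=(\rho-\rho')^{-1}$. Let $\phi(s)=1-(1+s)^{1-\gamma}$ and $\Phi(s)=\int_0^s\phi$. Then
\[
\phi\asymp\min\{s,1\},\qquad\phi'\asymp(1+s)^{-\gamma},\qquad\Phi\asymp\min\{s^2,s\}.
\]
Let $\chi$ be a cut-off function which equals $1$ on $Q_{\rho'}$ and vanishes near the parabolic boundary of $Q_\rho$, with $|\n\chi|\le CD$ and $|\chi_t|\le CD^2$. Test the equation with $\phi(s)\chi^q\sign w$. This function is bounded, so the usual Steklov averaging applies. We have $\phi'(s)(1+s)\le C$ and $\Phi+s\phi\le C\Psi_k$. Hence (a) and (b) give
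\[
\sup_t\int\Phi\chi^q+\iint\chi^q\big(\phi'\,\Pi|\n w|+K\phi\big)\le CD^2\Big(Y(\rho)+\iint E\Big)+CD\iint\chi^{q-1}\phi\,\Pi .
\]
By (c), for every $\tau\ge0$,
\[
\tau\Pi\le\Pi|\n w|+c_2(\tau^m+\tau^2+\kappa\tau^p),
\]
as one sees by distinguishing $\tau\le|\n w|$ and $\tau>|\n w|$. Use this with $\tau=2CD\phi/(\phi'\chi)$. Since $\phi/\phi'\asymp\max\{s,s^\gamma\}$ and $\gamma<m$, we have
$\phi'\big((\phi/\phi')^m+(\phi/\phi')^2+\kappa(\phi/\phi')^p\big)\le C\Psi_k$. Therefore
\begin{equation}\label{en}
\sup_t\int\Phi\chi^q+\iint\chi^q\big(\phi'\,\Pi|\n w|+K\phi\big)\le CZ,\qquad Z:=D^q\Big(Y(\rho)+\iint E\Big).
\end{equation}

Next put $\theta(s)=\max\{1,s^{2\gamma/m}\}$ and $\Theta(s)=s\Psi_k(s)/\theta(s)$. Then $\Theta\le\Psi_k$ and $|\Theta'|\le C\Psi_k/\theta$. We claim that
\begin{equation}\label{Theta}
|\n\Theta(s)|\le C\big(\Psi_k+\phi'\,\Pi|\n w|\big).
\end{equation}
This is clear where $|\n w|\le\theta$. Where $|\n w|>\theta$, condition (c) and $2\gamma/m\ge\gamma$ give
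$\theta\Pi\ge c(\theta^m+\kappa\theta^p)\ge c(1+s)^\gamma\Psi_k$, and \eqref{Theta} follows again.

Apply the H\"older inequality and the embedding $W^{1,1}_0\subset L^{N/(N-1)}$ on each time slice. With \eqref{en} and \eqref{Theta} we get
\begin{equation}\label{gain}
\iint_{Q_{\rho'}}\Theta\,\Phi^{1/N}\le C\Big(\iint|\n(\Theta\chi^q)|\Big)\Big(\sup_t\int\Phi\chi^q\Big)^{1/N}\le CDZ^{1+1/N}.
\end{equation}
For $s\le1$ we have $\Psi_k\asymp s^\gamma$ and $\Theta\Phi^{1/N}\asymp s^{\gamma+1+2/N}$. For $s>1$ we have $\Theta\Phi^{1/N}\asymp\Psi_k\,s^{1+1/N-2\gamma/m}$, and the last exponent is positive by \eqref{gamma}. Hence
\[
\Psi_k\le C\phi^{\vartheta_i}\big(\Theta\Phi^{1/N}\big)^{1-\vartheta_i}.
\]
For $s\le1$ this holds with $\vartheta_1$ defined by $\gamma=\vartheta_1+(1-\vartheta_1)(\gamma+1+\frac2N)$. For $s>1$ it holds with a small $\vartheta_2>0$. Since $\iint_{Q_{\rho'}}\phi\le CZ/K$ by \eqref{en}, the H\"older inequality and \eqref{gain} finish the proof.
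\end{proof}

\paragraph{Solutions close to a non-constant affine function.}

\begin{proposition}\label{nondeg}
For every $\tau\in(0,1)$ there is $\eps>0$, depending on $\tau$ and the data, such that the following holds. If $\tau\le|\xi|\le1$, $\E(1,0,\xi)\le\eps$ and $\dd\le\eps$, then $|u(0)|\le2$ and $|\n u(0)|\le2$.
\end{proposition}
\begin{proof}
Here constants may depend on $\tau$. The numbers $K\ge1$ and $G_0\in(0,1]$ will be fixed in terms of $\tau$ and the data. By $o(1)$ we denote quantities that tend to zero with $\eps$ once $K$ and $G_0$ are fixed.

\emph{Step 1: the weight.} For $j\ge1$ let $r_j=2^{-j}$ and
\[
\theta_j=r_j^{-N-1}\iint_{Q_{r_j}}(|b|+F),\qquad k_j'=\sum_{i\ge1}2^{-|i-j|}\theta_i,\qquad k_j=\frac{G_0}Kr_j+k_j' .
\]
Then $\sum_jk_j'\le3\sum_j\theta_j\le C\dd$. For small $\eps$ we have $\theta_j\le k_j\le1$, $\frac12\le k_{j+1}/k_j\le2$ and $k_j\to0$. Define
\[
G=G_0+G_1,\qquad G_1=K\sum_jk_j'\,r_j^{-1}\ind_{Q_{r_j}} .
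\]
The functions $r^{-1}\ind_{Q_r}$, $r\le1$, have uniformly bounded $L^2$ norms and uniformly bounded potentials $\Pp_1$. Thus
\begin{equation}\label{G}
\|G_1\|_2=o(1),\qquad \Pp^G_1(\cdot\,;\tfrac14)\le CG_0+o(1),\qquad r_jG\ge Kk_j\ \text{ on }Q_{r_j}.
\end{equation}

\emph{Step 2: the comparison function.} Let $\psi$ be a smooth cut-off function which equals $1$ for $|z|\le\tau/4$ and vanishes for $|z|\ge\tau/2$. Put
\[
\tilde\ab(x,t,s,z)=\psi(z)\A(x,t,s,\xi+z)+\Gamma\,\n_z(|z|-\tau/8)_+^2 .
\]
The function $(|z|-\tau/8)_+^2$ is convex, and its Hessian is at least the identity for $|z|\ge\tau/4$. So, if $\delta<\tau/2$ and $\Gamma=\Gamma(\tau)$ is large, then $\tilde\ab$ is Lipschitz and strongly monotone in $z$, with constants depending on $\tau$ and the data. It equals $\A(x,t,s,\xi+z)$ for $|z|\le\tau/8$.

Let $\chi$ be a cut-off function equal to $1$ on $Q_{1/2}$ and vanishing on $Q_1\setminus Q_{3/4}$. Consider the closed convex set
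\[
\mathcal K=\{\bar v\in L^2(Q_1):\ |\bar v|+|\n\bar v|\le\tau/8\text{ in }Q_{3/4}\}.
\]
For $\bar v\in\mathcal K$ the field $\ab=\tilde\ab(x,t,\xi\cdot x+\chi\bar v,z)$ is $\Lambda$-regular and satisfies \eqref{aosc} with $\Lambda=\Lambda(\tau)$, by Lemma~\ref{osc}. Let $\tilde v$ solve \eqref{slide} for this field, with the weight $G$ and $y=u-\xi\cdot x$.

Test with $\tilde v$. We have $G\varsigma\tilde v\le2G_0|y|+G_1|\tilde v|$, and $\ab(x,t,0)$ differs from a function of $t$ by at most $C\dd$. Therefore
\begin{equation}\label{vsmall}
\sup_t\|\tilde v\|^2_{L^2(B_1)}+\|\n\tilde v\|_2^2\le C\big(\|y\|_1+\|G_1\|_2^2+\dd^2\big)=o(1).
\end{equation}
Lemma~\ref{unif} and \eqref{G} give $|\n\tilde v|\le CG_0+o(1)$ in $Q_{3/4}$. By \eqref{vsmall} the same bound holds for $|\tilde v|$. Here $C$ does not depend on $K$. Fix $G_0$ so small that $\tilde v\in\mathcal K$ for small $\eps$.

The map $\bar v\mapsto\tilde v$ is continuous in $L^2(Q_1)$, by Lemma~\ref{aux} and dominated convergence. Its image is precompact by the Aubin--Lions lemma. By Schauder's theorem it has a fixed point $\tilde v$. The function $v=\xi\cdot x+\tilde v$ satisfies, in $Q_{1/2}$,
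\[
v_t-\dv\A(x,t,v,\n v)=G\varsigma,\qquad \tau/2\le|\n v|\le2,\qquad|v|\le2,
\]
with $\varsigma=\sign(u-v)$ where $u\ne v$.

\emph{Step 3: decay of the difference.} The function $w=u-v$ solves $w_t-\dv H=b-G\varsigma$ in $Q_{1/2}$, where $H=X+R$ and
\[
X=\A(x,t,u,\n u)-\A(x,t,u,\n v),\qquad R=\A(x,t,u,\n v)-\A(x,t,v,\n v).
\]
For small $\delta$, Lemma~\ref{alg} applies to $X$ with no remainder, and $|\n u|+|\n v|\asymp1+|\n w|$. By \eqref{A1} and \eqref{A3}, $|R|\le C\min\{1,F|w|\}$. As $R$ is bounded, for any $c>0$ we have
\[
|R||\n w|\le c(1+|\n w|)^{p-2}|\n w|^2+C(c)|R|^2 .
\]
Since $|R|^2\le CF|w|$, it follows that
\[
\langle H,\n w\rangle\ge c(1+|\n w|)^{p-2}|\n w|^2-CF|w|,\qquad|H|\le C(1+|\n w|)^{p-2}|\n w|+C\big(r_jF+|w|/r_j\big).
\]
Together with \eqref{G}, this shows that $w_j(x,t)=w(r_jx,r_j^2t)/(k_jr_j)$ satisfies the hypotheses of Lemma~\ref{abs} in $Q_1$, with $k=k_j$ and
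\[
\Pi=(1+k_j|\n w_j|)^{p-2}|\n w_j|,\qquad E=Cr_jk_j^{-1}(F+|b|)(r_jx,r_j^2t).
\]
The constant $c_2$ depends only on $\tau$ and the data, and $\iint_{Q_1}E=C\theta_j/k_j\le C$.

Let $Y_j=\iint_{Q_1}\Psi_{k_j}(|w_j|)$. If $Y_j\le1$, the lemma with $\rho=1$, $\rho'=\frac12$ gives
\[
Y_{j+1}\le C\iint_{Q_{1/2}}\Psi_{k_j}(|w_j|)\le C(K^{-\vartheta_1}+K^{-\vartheta_2}).
\]
Fix $K$ so that the right hand side is at most $1$. This choice does not involve $G_0$. Since $k_1\ge G_0/(2K)$, $w=y-\tilde v$ and $\tilde v$ is bounded in $Q_{1/2}$, the hypothesis and \eqref{vsmall} give $Y_1=o(1)$. So for small $\eps$ we have $Y_j\le1$ for all $j$, whence
\[
\fint_{Q_{r_j}}|w|\le Ck_jr_j,\qquad k_j\to0 .
\]
An integration by parts shows that the means of $\n w$ over $Q_{r_j}$, taken with a smooth weight in $x$, tend to zero. Since $0$ is a Lebesgue point, $u(0)$ and $\n u(0)$ inherit the bounds for $v$ and $\n v$.
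\end{proof}

\paragraph{Solutions close to a constant.}

\begin{proposition}\label{deg}
There are $\eta,\tau\in(0,1)$, depending only on the data, with the following property. For every $\eps>0$ there is $\eps'>0$ such that, if $\E(1,0,0)\le\eta$ and $\dd\le\eps'$, then for some $\rho\in(0,\frac14]$ and $|c|\le1$
\[
\text{either}\quad\E(\rho,c,0)\le\eta,\qquad\text{or}\quad\E(\rho,c,\xi)\le\eps\ \text{ for some $\xi$ with }\tau\le|\xi|\le1 .
\]
\end{proposition}
\begin{proof}
\emph{Step 1: a frozen field.} Let $\bar\A(t,z)=\fint_{B_1}\A(y,t,0,z)dy$. Take a cut-off function $\psi$ supported in $\{\frac32\delta<|z|<4\}$, equal to $1$ for $2\delta\le|z|\le3$, with $|\n\psi|\le C/|z|$. Put
\[
\ab(t,z)=\psi(z)\bar\A(t,z)+\Gamma\,\n_z\big[\delta^{p-1}(\delta^2+|z|^2)^{1/2}+(|z|-2)_+^2\big].
\]
The bracket is convex. Its Hessian is at least $c\delta^{p-2}$ for $|z|\le2\delta$ and at least $c$ for $|z|\ge3$. So for a large $\Gamma$ depending only on the data,
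\begin{equation}\label{froz}
\text{the ellipticity constant and the norm of $\partial_z\ab$ are comparable to }\min\{1,\delta+|z|\}^{p-2}.
\end{equation}
Moreover $\ab(t,0)=0$, and $|\ab-\bar\A|\le C\delta^{p-1}$ for $|z|\le1$. A radial mollification in $z$ on a sufficiently small scale preserves these properties, so we may assume that $\ab$ is smooth in $z$.

The field $\ab$ is $\Lambda$-regular with $\Lambda$ depending on $\delta$; no estimate below uses this $\Lambda$. Let $v$ solve \eqref{slide} with $y=u$ and a constant weight $G_0\in(0,1]$, and write $h=G_0\varsigma$. By the maximum principle $|v|\le1$. Testing with $v$ gives
\begin{equation}\label{ven}
c\iint_{Q_1\cap\{|\n v|>1/4\}}|\n v|^2+G_0\iint_{Q_1}|v|\le2G_0\iint_{Q_1}|u|\le CG_0\eta^{1/\gamma}.
\end{equation}

\emph{Step 2: $v$ is Lipschitz.} By difference quotients, $D^2v$ is square integrable away from the lateral boundary. For a unit vector $e$, the derivative $v_e=\partial_ev$ solves
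\[
\partial_tv_e-\dv(\M\n v_e)=\dv(he),\qquad \M=\partial_z\ab(t,\n v).
\]
For $\tau\in(0,1)$ let $\beta_\tau(s)=\int_0^s\min\{(s'-\tau/2)_+,1\}\,ds'$. On $\{v_e>\tau/2\}$ the ellipticity bounds of $\M$ depend only on $\tau$ and the data, by \eqref{froz}. Elsewhere $\n\beta_\tau(v_e)=0$, and we redefine $\M$ to be the identity. Test the equation with $\beta_\tau'(v_e)\varphi$, where $\varphi\ge0$, and absorb the term containing $h\beta_\tau''$ by Young's inequality. This gives
\begin{equation}\label{sub}
\partial_t\beta_\tau(v_e)-\dv\big(\M\n\beta_\tau(v_e)\big)\le\dv\big(\beta_\tau'(v_e)he\big)+C(\tau)h^2 .
\end{equation}
For $\tau=\frac12$, (L3) and \eqref{ven} yield $\beta_{1/2}(v_e)\le CG_0^{1/2}$ in $Q_{1/2}$, for every $e$. We fix $G_0$, depending only on the data, so that this implies
\[
|\n v|\le1\quad\text{in }Q_{1/2}.
\]

\emph{Step 3: $u$ is close to $v$.} The function $w=u-v$ solves $w_t-\dv H=b-G_0\varsigma$, where $H=\A(x,t,u,\n u)-\ab(t,\n v)$. For $\delta<|z|\le1$,
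\[
|\A(x,t,u,z)-\A(x,t,0,z)|\le C\min\{F|u||z|^{p-2},|z|^{p-1}\}\le C\min\{1,F|u|\}^{m-1}.
\]
Combining this with Lemmas~\ref{alg} and~\ref{osc}, we write $H=X+R$ in $Q_{1/2}$. Here $X$ is as in Lemma~\ref{alg} with $z=\n u$, $\zeta=\n v$, and
\[
|R|\le C\big(\delta^{p-1}+\dd+\min\{1,F|u|\}^{m-1}\big).
\]
Put $\Pi=(|\n u|+|\n v|)^{p-2}|\n w|$. Since $|\n v|\le1$, condition (c) of Lemma~\ref{abs} holds with $k=1$. Since $R$ is bounded, $|R||\n w|\le c\Pi|\n w|+C(c)|R|$ for any $c>0$. So (a) and (b) hold with $K=G_0$ and $E=C|R|+|b|$. From $\min\{1,F|u|\}\le(F|u|)^{1/2}$ and $\iint_{Q_1}(F+|b|)\le C\dd$ we see that
\[
\mathfrak e:=\iint_{Q_{1/2}}E\to0\quad\text{uniformly as }\dd\to0 .
\]

Let $Y_n=\iint_{Q_{\rho_n}}\Psi(|w|)$, where $\rho_n=\frac14+2^{-n-2}$. By \eqref{ven} and $|v|\le1$ we have $Y_0\le C\eta^{1/\gamma}$. If $\mathfrak e\le Y_n\le1$, then Lemma~\ref{abs} gives $Y_{n+1}\le C^{n+1}Y_n^{1+\beta}$, with $C$ and $\beta>0$ depending only on the data. Fix $\eta$ so small that this recursion, if valid for all $n$, forces $Y_n\to0$. Then either $Y_n<\mathfrak e$ for some $n$, or $Y_n\to0$. In both cases
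\begin{equation}\label{close}
\iint_{Q_{1/4}}\Psi(|u-v|)\le\mathfrak e .
\end{equation}

Now let $\rho\le\frac14$ and $|\xi|\le1$. Let $c(t)$ be the mean of $v(\cdot,t)$ over $B_\rho$ with a smooth even weight, and put $c=c(0)$, so that $|c|\le1$. By \eqref{froz}, $|\ab(t,\n v)-\ab(t,\xi)|\le C|\n v-\xi|^{m-1}$. So the equation for $v$ gives
\[
|c(t)-c|\le C\rho\Big(\fint_{Q_\rho}|\n v-\xi|^{m-1}+\rho\Big)\quad\text{for }-\rho^2<t<0.
\]
In particular $|v-c-\xi\cdot x|\le C\rho$ in $Q_\rho$. The Poincar\'e inequality and \eqref{close} now imply
\begin{equation}\label{Eest}
\E(\rho,c,\xi)\le C_*\fint_{Q_\rho}|\n v-\xi|^{m-1}+C_*\rho+C(\rho)\,\mathfrak e ,
\end{equation}
where $C_*$ depends only on the data and $C(\rho)$ is bounded for $\rho$ away from zero. Fix $\tau$ with $C_*\tau^{m-1}\le\eta/2$.

\emph{Step 4: the alternative.} Let $\sigma<\frac14$, $\eps_1$ and $r_*\le\frac12$ be small positive numbers. The numbers $L_i=\sup_{Q_{\sigma^ir_*}}|\n v|$ do not increase and lie in $[0,1]$. Hence $L_i-L_{i+1}\le\eps_1$ for some $i\le1/\eps_1$. Put $L=L_i$, $r=\sigma^ir_*$ and $\rho=r/2$. Note that $\sigma^{1/\eps_1}r_*/2\le\rho\le r_*/2$.

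If $L\le\tau$, take $\xi=0$. Then the first term on the right of \eqref{Eest} is at most $\eta/2$.

If $L>\tau$, choose a unit vector $e$ with $\sup_{Q_{\sigma r}}v_e\ge L-2\eps_1$, and take $\xi=Le$. By \eqref{sub}, the function $S=\beta_\tau(L)-\beta_\tau(v_e)$ is a nonnegative supersolution in $Q_r$ of an equation with bounded $Y$, $Y_0$. Also $\inf_{Q_{\sigma r}}S\le2\eps_1$, and
\[
|\n v-\xi|^2\le2L(L-v_e)\le C(\tau)S\quad\text{in }Q_r .
\]
We apply (L4), and use $|\n v-\xi|\le2$ for $t>-4\sigma^2r^2$. This gives
\[
\fint_{Q_\rho}|\n v-\xi|^2\le C\sigma^2+C(\sigma,\tau)(\eps_1+r_*).
\]
Choose first $\sigma$, then $\eps_1$ and $r_*$, and finally $\eps'$ small. Then \eqref{Eest} gives the first alternative if $L\le\tau$ and the second if $L>\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{point}]
Take $\eta,\tau$ from Proposition~\ref{deg}, then $\eps=\eps(\tau)$ from Proposition~\ref{nondeg}, and then the corresponding $\eps'$. If $\eps_0$ is small, \eqref{hyp} gives $\dd\le\min\{\eps,\eps'\}$ and $\E(1,0,0)\le\eta$. We apply Proposition~\ref{deg} repeatedly, rescaling after each step, as long as the first alternative occurs. This produces radii $\rho_n\le4^{-n}$ and constants $d_n$ with $|d_n|\le\sum_i4^{-i}\le2$ and $\E(\rho_n,d_n,0)\le\eta$.

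If the second alternative occurs at some step, Proposition~\ref{nondeg} applies to the rescaled solution. It gives $|\n u(0)|\le2$ and $|u(0)|\le4$. Otherwise $\fint_{Q_{\rho_n}}|u-d_n|\le\rho_n$ for all $n$. Then $|u(0)|\le2$, and an integration by parts against a smooth weight gives $|\n u(0)|\le C$. Scaling back proves the theorem.
\end{proof}

\section{Boundedness of the gradient. Proof of Theorem~\ref{main}}

The time intervals in Theorem~\ref{point} depend on $\la$. Bounding the corresponding averages by a maximal function would lose the $L^1$ estimate, and we only know that $b$ is integrable. The next lemma shows that there is no such loss.

\begin{lemma}\label{time}
Let $\la_n=2^n\la_0$, let $s_j>0$ and $0\le h_j\in L^1(\R)$ be countable families, and put
\[
S_n(t)=\sum_j\fint_{t-\la_n^{2-p}s_j}^th_j(s)\,ds .
\]
Then $\displaystyle\sum_{n\ge0}\la_n^{p-1}\big|\{S_n>\la_n^{p-1}\}\big|\le C(p)\sum_j\|h_j\|_1$.
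\end{lemma}
\begin{proof}
We may assume that the right hand side is finite and restrict all indices $n,i$ to a finite range. The sets $D_n=\{S_n>\la_n^{p-1}\}$ then have finite measure. Fix $\alpha$ with $(p-2)_+<\alpha<p-1$. Let $\mathcal M$ be the uncentred maximal operator on $\R$, and put
\[
D_n'=D_n\setminus\bigcup_{i\ge n+n_0}\big\{\mathcal M\ind_{D_i}>2^{-\alpha(i-n)}\big\}.
\]
By the weak type inequality for $\mathcal M$,
\[
\sum_n\la_n^{p-1}|D_n\setminus D_n'|\le2\sum_i\la_i^{p-1}|D_i|\sum_{l\ge n_0}2^{-(p-1-\alpha)l}\le\frac12\sum_i\la_i^{p-1}|D_i|
\]
if $n_0=n_0(p)$ is large. So it suffices to estimate $\sum_n\la_n^{p-1}|D_n'|$. By Fubini's theorem,
\[
\la_n^{p-1}|D_n'|\le\int_{D_n'}S_n=\sum_j\int h_j(s)\,\frac{|D_n'\cap J_n|}{|J_n|}\,ds,\qquad J_n=[s,s+\la_n^{2-p}s_j].
\]
Fix $j$ and $s$, and let $n$ be the first index for which $J_n$ meets $D_n'$. For $i\ge n+n_0$ let $J$ be the longer of the nested intervals $J_n$, $J_i$. It contains a point of $D_n'$, so $|D_i\cap J|\le2^{-\alpha(i-n)}|J|$. Also $|J|\le2^{(p-2)_+(i-n)}|J_i|$. Consequently
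\[
\sum_i\frac{|D_i'\cap J_i|}{|J_i|}\le n_0+\sum_{l\ge n_0}2^{-(\alpha-(p-2)_+)l}\le C(p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{small}, every point of $\Om_T$ lies in a cylinder $U=B\times J\Subset\Om_T$ with $[F]_B\le\nu$. Fix a smaller cylinder $U_0\Subset U$. Put
\[
\W=|\n u|+\ell|u|+\ell,\qquad\mu=\big(|b(x,t,u,\n u)|-f_0\big)_+ .
\]
Then $\mu\in L^1(U)$ and $\mu\le F\W^{p-1}$. We show that $\W$ is bounded in $U_0$.

\emph{Step 1: the pointwise estimate at large levels.} Let $r_\la=\la^{-\sigma}$, where $\sigma=\frac1{N+2+p}$ if $p\ge2$ and $\sigma=\frac1{N+1}$ if $p<2$. Both the radius and the height of $Q^\la_{2r_\la}$ are negative powers of $\la$. Consider those cylinders $Q^\la_{2r_\la}(x,t)$ that lie in $U$. Using $u\in L^p(U)$ if $p\ge2$ and $u\in L^\infty(J;L^2(B))$ if $p<2$, we get
\[
\frac1{(\la r_\la)^q}\fint_{Q^\la_{r_\la}}|u|^q\le C(u)\times\begin{cases}\la^{-2+\sigma(N+2+p)},&p\ge2,\\ \la^{-2+\sigma(N+2)},&p<2,\end{cases}
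\]
which tends to zero as $\la\to\infty$. For $\la\ge1$ the cylinder $Q^\la_\rho$ is contained in the standard cylinder of radius $\la^{(2-p)_+/2}\rho$. So for large $\la$
\[
\Pp^{f_0}_\la(x,t;2r_\la)\le C(f_0)\,\la^{(2-p)_+(N+1)/2}=o(\la),
\]
since $p>\frac{2N}{N+1}$.

Let $C_1=C_0+1$. We have
\[
|b|\le f_0+(2C_1\la)^{p-1}F+\mu_\la,\qquad \mu_\la:=\mu\ind_{\{\W>2C_1\la\}} .
\]
The potential $\Pp_\la$ of the middle term is at most $(2C_1)^{p-1}\nu\la$. Assume that $(1+(2C_1)^{p-1})\nu\le\eps_0/4$. For large $\la$, all contributions to \eqref{hyp} with $c=0$ other than that of $\mu_\la$ then add up to at most $\eps_0/2$. Moreover $\ell r_\la\le1$ and $\ell\le\la$. By Theorem~\ref{point} there is $\la_0$ such that, for $\la\ge\la_0$ and every Lebesgue point $(x,t)$ with $Q^\la_{2r_\la}(x,t)\subset U$,
\begin{equation}\label{imp}
\W(x,t)>C_1\la\quad\Longrightarrow\quad\Pp^{\mu_\la}_\la(x,t;2r_\la)>\tfrac12\eps_0\la .
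\end{equation}

\emph{Step 2: integration in time.} Let $\la_n=2^n\la_0$. Define $U_{n+1}$ by enlarging the cylinder $U_n$ by the radius and by the height of $Q^{\la_n}_{2r_{\la_n}}$. These enlargements form geometric series, so all $U_n$ lie in $U$ if $\la_0$ is large. Put
\[
\mu^{(n)}=\mu\ind_{U_n\cap\{\W>C_1\la_n\}},\qquad M_n=\iint\mu^{(n)} .
\]
Fix $n$ and $x$, and for $j\in\mathbb Z$ let $h_j(s)=2^{j(N-1)}\int_{B_{2^{-j}}(x)}\mu^{(n+1)}(y,s)\,dy$. If $(x,t)\in U_n$ and $i\ge n$, then $\mu_{\la_i}\le\mu^{(n+1)}$ on $Q^{\la_i}_{2r_{\la_i}}(x,t)$. Therefore
\[
\Pp^{\mu_{\la_i}}_{\la_i}(x,t;2r_{\la_i})\le C\la_i^{2-p}\sum_j\fint_{t-\la_i^{2-p}4^{-j}}^th_j .
\]
Combine this with \eqref{imp}, and apply Lemma~\ref{time} to the functions $2C\eps_0^{-1}h_j$. For a.e.\ $x$ we obtain
\begin{equation}\label{int}
\begin{split}
\int\W^{p-1}\ind_{U_n\cap\{\W>C_1\la_n\}}(x,t)\,dt&\le C\sum_{i\ge n}\la_i^{p-1}\big|\{t:(x,t)\in U_n,\ \W(x,t)>C_1\la_i\}\big|\\
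&\le C\sum_j\|h_j\|_1\le C\iint\frac{\mu^{(n+1)}(y,s)}{|x-y|^{N-1}}\,dy\,ds ,
\end{split}
\end{equation}
where $C$ depends only on the data.

\emph{Step 3: conclusion.} Multiply \eqref{int} by $F(x)$ and integrate over $B$. Since $\mu\le F\W^{p-1}$, we get
\[
M_n\le C[F]_BM_{n+1}\le C\nu M_{n+1}.
\]
Choose $\nu$ so that also $C\nu\le\frac12$. All $M_n$ are at most $\|\mu\|_{L^1(U)}$, so they all vanish. Now \eqref{int} with $n=0$ shows that $\W\le C_1\la_0$ a.e.\ in $U_0$.
\end{proof}

\appendix
\section{Appendix: Examples}

Here we prove Theorem~\ref{sharp}. Let $e_1$ be the first coordinate vector.

\begin{proof}[Proof of Theorem~\ref{sharp}{\rm(i)}]
Write $V\mu=\n\Delta^{-1}\mu$ and $IF=\I^F(\cdot,\infty)$. Call a nonzero function $0\le\mu\in C_c^\infty(\R^N)$ \emph{admissible} if $e_1+V\mu\ne0$ on $\supp\mu$, and put $F_\mu=\mu/|e_1+V\mu|$. We shall repeatedly concentrate $\mu$ on needles parallel to the field $e_1+V\mu$. This strengthens the field on the support and so reduces $F_\mu$.

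Given $x_0$, $\xi\ne0$ and $\rho>0$, the \emph{copy} of $\mu$ with these parameters is
\[
\tilde\mu(x)=|\xi|\rho^{-1}\mu\big(O(x-x_0)/\rho\big),\qquad O\text{ orthogonal},\quad O\xi=|\xi|e_1 .
\]
Then $\tilde F:=\tilde\mu/|\xi+V\tilde\mu|$ equals $\rho^{-1}F_\mu(O(x-x_0)/\rho)$. Hence
\begin{equation}\label{copy}
\|I\tilde F\|_\infty=\|IF_\mu\|_\infty,\qquad\int\tilde F=\rho^{N-1}\int F_\mu,\qquad\int\tilde\mu=|\xi|\rho^{N-1}\int\mu .
\end{equation}

\emph{Step 1: there is an admissible $\sigma$ with $\vartheta:=\int F_\sigma/\int\sigma<1$.} Write $x=(x_1,x')$. Take nonzero, nonnegative $\alpha\in C_c^\infty(\R)$ and $\sigma'\in C_c^\infty(\R^{N-1})$, and put $\sigma_L(x)=\alpha(x_1/L)\sigma'(x')$.

Since $N\ge3$, the kernel $|y|^{1-N}$ is integrable on every tube $\{|y'|\le C\}$. So the field $V'=V(1\otimes\sigma')$ is well defined. It depends only on $x'$ and is orthogonal to $e_1$. As $\dv V'=\sigma'$, it does not vanish identically on $\{\sigma'>0\}$. On $\supp\sigma_L$,
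\[
|V\sigma_L(x)-\alpha(x_1/L)V'(x')|\le C\int_{|y'|\le C}|y|^{1-N}\min\{1,|y_1|/L\}\,dy\to0\quad(L\to\infty).
\]
Thus $\sigma_L$ is admissible for large $L$, and
\[
\frac{\int F_{\sigma_L}}{\int\sigma_L}\to\frac{\iint\alpha\sigma'(1+\alpha^2|V'|^2)^{-1/2}}{\iint\alpha\sigma'}<1 .
\]
Take $\sigma=\sigma_L$ with $L$ large, and fix $\vartheta'\in(\vartheta,1)$.

\emph{Step 2: for every admissible $\mu$ there is an admissible $\mu'$ with}
\begin{equation}\label{refine}
\int\mu'=\int\mu,\qquad\int F_{\mu'}\le\vartheta'\int F_\mu,\qquad\|IF_{\mu'}\|_\infty\le\vartheta'\|IF_\mu\|_\infty+2\|IF_\sigma\|_\infty .
\end{equation}
Divide $\R^N$ into cubes $Q$ of side $\eps$ with centres $x_Q$, and let $\xi_Q=e_1+V\mu(x_Q)$. If $\int_Q\mu>0$ and $\eps$ is small, then $|\xi_Q|$ is bounded above and below. For such $Q$ let $\sigma_Q$ be the copy of $\sigma$ with parameters $x_Q,\xi_Q,\rho_Q$, where $\rho_Q$ is fixed by $\int\sigma_Q=\int_Q\mu$. By \eqref{copy}, $\rho_Q=O(\eps^{N/(N-1)})$, so $\sigma_Q$ is supported in the middle half of $Q$. Put $\mu'=\sum_Q\sigma_Q$.

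We use the following observation. Suppose that the mass of a bounded, compactly supported density is moved, within each cube, to the middle half of that cube. Discard the cube containing a given point $x$. Then the potentials $V$ and $I$ at $x$ change by $O(\eps\log\frac1\eps)$. Indeed, the cubes at distance $O(\eps)$ from $x$ contribute $O(\eps)$, and a cube at a larger distance $d$ changes its contribution by $O(\eps^{N+1}d^{-N})$.

Hence $e_1+V\mu'=\xi_Q+V\sigma_Q+o(1)$ on $Q$, uniformly as $\eps\to0$. On $\supp\sigma_Q$ the quantity $|\xi_Q+V\sigma_Q|$ is bounded below. So $\mu'$ is admissible, and $F_{\mu'}=(1+o(1))\sigma_Q/|\xi_Q+V\sigma_Q|$ on $Q$. By \eqref{copy},
\[
\int_QF_{\mu'}=(\vartheta+o(1))\,|\xi_Q|^{-1}\int_Q\mu=(\vartheta+o(1))\int_QF_\mu .
\]
The cube containing $x$ contributes at most $(1+o(1))\|IF_\sigma\|_\infty$ to $IF_{\mu'}(x)$. By the observation, the other cubes contribute at most $(\vartheta+o(1))IF_\mu(x)+o(1)$. This proves \eqref{refine} for small $\eps$.

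Iterating from $\sigma$, we obtain admissible $\mu_n$ and a constant $K$ with
\[
\|IF_{\mu_n}\|_\infty\le K,\qquad\max_{\supp\mu_n}|e_1+V\mu_n|\ge\frac{\int\mu_n}{\int F_{\mu_n}}\to\infty .
\]

\emph{Step 3: gluing.} Let $x_n=2^{-n}e_1$, $n\ge1$. The balls $B^n=B_{2^{-n-2}}(x_n)$ are disjoint. Let $d_n=\frac12\min_{\supp\mu_n}|e_1+V\mu_n|$. Inductively, let $\tilde\mu_n$ be the copy of $\mu_n$ with parameters $x_n$, $\xi_n=e_1+\sum_{i<n}V\tilde\mu_i(x_n)$ and $\rho_n$. We take $\rho_n$ so small that:
\begin{itemize}
\item $\supp\tilde\mu_n\subset B^n$, $\|\tilde\mu_n\|_{L^{N-1}}\le2^{-n}$, and $\sum_{i<n}V\tilde\mu_i$ differs from its value at $x_n$ by at most $d_n/4$ on $\supp\tilde\mu_n$;
\item outside $B^n$ we have $I\tilde F_n\le2^{-n}$ and $|V\tilde\mu_n|\le2^{-n-2}\min\{1,d_1,\dots,d_{n-1}\}$.
\end{itemize}
In particular $|\xi_n|\ge\frac12$. Let $\mu=\sum\tilde\mu_n$ and $u=x_1+\Delta^{-1}\mu$. Then $u\in W^{2,N-1}_{loc}$, so $u$ is continuous and belongs to $W^{1,2}_{loc}$. On $\supp\tilde\mu_n$ we have $|\n u|\ge\frac12|\xi_n+V\tilde\mu_n|$, and so $\n u$ is unbounded near the origin. The function $F=\mu/|\n u|$, taken to be zero where $\mu=0$, satisfies $F\le2\sum\tilde F_n$. Therefore $IF\le2K+2$, while $\Delta u=F|\n u|$.
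\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}{\rm(ii)}]
Put $\varrho=\frac12(2-p)(N+1)-1>0$ and write $\Pp^f=\Pp_1^f(\cdot\,;\infty)$. By the H\"older inequality, $\Pp^f\le C(\|f\|_1+\|f\|_{N+3})$. The idea is that diffusion is slow at a large slope, so that a source acting long before a given time still changes the gradient at that time.

\emph{Step 1: raising the slope.} Let $L=\partial_t-\Delta-(p-2)\partial_1^2$, and let $\Gamma$ be its fundamental solution. Take $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and put $\phi_0=c\chi(t)\partial_1\Gamma(x,t+1)$, with $c$ chosen so that $\n\phi_0(0)=e_1$. Then $L\phi_0=0$ for $|t|\le\frac12$, and $|\phi_0-x_1|\le C|x|(|x|+|t|)$ near the origin.

Cut off $\phi_0$ for large $|x|$, and interpolate between $\phi_0$ and $x_1$ in a small parabolic neighbourhood of the origin. The second operation changes $L\phi_0$ by a bounded amount on a set of small measure. We obtain $\phi\in C_c^\infty(\R^{N+1})$ such that $\phi=x_1$ near the origin and $L\phi-L\phi_0$ is as small as we like in $L^1\cap L^{N+3}$.

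For $\la\ge1$, $r>0$ and small $\eps>0$ put
\[
v=\la x_1+\eps\la r\,\phi(x/r,\la^{p-2}t/r^2).
\]
Then $v=(1+\eps)\la x_1$ near the origin, and
\[
f:=v_t-\Delta_pv=\eps\la^{p-1}r^{-1}g(x/r,\la^{p-2}t/r^2),\qquad g=L\phi+O(\eps)\ind_{\supp\phi}.
\]
Neither $\Pp^f(0)$ nor $\sup\Pp^f$ depends on $r$. For $r=1$, the part of $f$ coming from $L\phi_0$ has $L^1$ norm $C\eps\la$ and vanishes for $|t|\le\frac12\la^{2-p}$. So it contributes at most $C\eps\la^{1-(2-p)(N+1)/2}=C\eps\la^{-\varrho}$ to $\Pp^f(0)$. Choosing first $\phi$ and then $\eps\le1$, we achieve
\begin{equation}\label{stage}
\Pp^f(0)\le C\eps\la^{-\varrho},\qquad\sup\Pp^f\le1 ,
\end{equation}
with $C=C(N,p)$. One choice of $\phi$ and $\eps$ serves for all $\la$ in a dyadic interval. We fix such choices.

\emph{Step 2: iteration.} Let $\la_1=1$ and $\la_{n+1}=(1+\eps_n)\la_n$, where $\eps_n$ is the value chosen for $\la_n$. Then $\la_n\to\infty$. Moreover $\sum\eps_n\la_n^{-\varrho}\le C\sum(\la_n^{-\varrho}-\la_{n+1}^{-\varrho})<\infty$.

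Start with $u_1=x_1$, and suppose that $u_n=\la_nx_1$ near the origin. Choose a neighbourhood $\mathcal N_n$ of the origin, of diameter at most $2^{-n}$ and contained in the previous one, on which this identity holds and $\Pp^{f_i}\le2C\eps_i\la_i^{-\varrho}$ for all $i<n$. This is possible by \eqref{stage}, as each $\Pp^{f_i}$ is continuous.

Obtain $u_{n+1}$ by adding to $u_n$ the perturbation of Step~1 with $\la=\la_n$, and let $f_n$ be the corresponding source. Take $r$ so small that the perturbation is supported in $\mathcal N_n$ and $\Pp^{f_n}\le2^{-n}$ outside $\mathcal N_n$. We also require that the supremum of the perturbation, the $L^p$ norm of its gradient, and $\|f_n\|_1$ are at most $2^{-n}$.

The limit $u$ of the $u_n$ is a continuous weak solution of $u_t-\Delta_pu=f$, where $f=\sum f_n$. On $\mathcal N_n\setminus\mathcal N_{n+1}$,
\[
\Pp^f\le2C\sum_{i<n}\eps_i\la_i^{-\varrho}+1+\sum_{i>n}2^{-i},
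\]
which is bounded independently of $n$. At the origin and outside $\mathcal N_1$ the bound is immediate. Finally, $\n u=\la_ne_1$ on a nonempty open subset of $\mathcal N_n$, so $\n u$ is unbounded near the origin.
\end{proof}

\end{document}
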